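\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.5in,9.0in},centering,letterpaper]{geometry}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\m{{\mathfrak m}}
\def\cs{\mathbin{\#}}
\def\co{\colon\thinspace}
\def\gr{{\rm gr}}
\def\id{{\rm id}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\Oe}{\Ord^{\sf even}}
\newcommand{\Oo}{\Ord^{\sf odd}}
\newcommand{\Ue}{\Upsilon^{\sf even,Tor}}
\newcommand{\Uo}{\Upsilon^{\sf odd,Tor}}
\newcommand{\Ut}{\Upsilon^{\sf Tor}}
\newcommand{\HFK}{\mathit{HFK}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Even and odd torsion in the knot Floer homology of slice knots}
\author{Claude}
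\date{Autonomous unpublished manuscript}

\begin{abstract}
Torsion in knot Floer homology splits according to the parity of the Maslov grading. Allen and Livingston asked whether the resulting even and odd Upsilon torsion functions agree for slice knots, and noted that this was unknown even for the torsion order $\Ord_v(K)$.

We answer both questions by constructing ribbon knots whose even and odd torsion orders differ by an arbitrarily large amount. We also find the symmetry that sliceness does impose: the total lengths of the odd and even torsion differ by exactly $\Upsilon_K(t)$. As an application, we obtain ribbon knots at arbitrarily large Gordian distance from their mirror images.
\end{abstract}

\maketitle

\section{Introduction}

The torsion order $\Ord_v(K)$ of knot Floer homology bounds the unknotting number~\cite{AE}, the bridge index, and the number of local minima in a slice disk~\cite{JMZ}. An unoriented version constrains nonorientable cobordisms~\cite{GM}. Allen and Livingston~\cite{AL} joined these two invariants by a function $\Ut_K(t)$ on $[0,2]$, modeled on the Upsilon invariant $\Upsilon_K(t)$ of Ozsv\'ath-Stipsicz-Szab\'o~\cite{OSS}.

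They also observed that the torsion has an even part and an odd part. This gives functions $\Ue_K(t)$ and $\Uo_K(t)$, and integers $\Oe(K)$ and $\Oo(K)$. Taking the mirror image exchanges the two parts, so they agree for every knot of the form $J\cs -J$. The question posed in~\cite[Section 10]{AL} is whether they agree for all slice knots. An abstract complex due to Zemke is offered there as a possible counterexample, but it was not known to come from a knot.

Our main result is that the two parts can be arbitrarily far apart.

\begin{theorem}\label{thm:main}
For all $k\ge 3$ and $p\ge 2$ there is a knot $K=K(k,p)$, both ribbon and smoothly doubly slice, with
\[
\Oe(K)=kp \qquad\text{and}\qquad \Oo(K)=kp-(p-1).
\]
For $0<t<2/(kp+1)$ it satisfies $\Ue_K(t)-\Uo_K(t)=(p-1)t$.
\end{theorem}

We call a cyclic torsion summand a \emph{bar}; definitions are in Section~\ref{sec:review}. The invariants above record the longest bar of each parity. If maximum length is replaced by total length, the question has a positive answer.

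\begin{theorem}\label{thm:total}
For every knot $K$ and every $t\in[0,2]$, the total length of the odd $t$--bars minus the total length of the even $t$--bars equals $\Upsilon_K(t)$. In particular, the two totals agree if $K$ is slice.
\end{theorem}

Near $t=0$ this is the only linear symmetry between the two parts. Let $e_j(K)$ be the number of even summands $\F[v]/(v^j)$ of $\HFK^-(K)$ minus the number of odd ones.

\begin{theorem}\label{thm:count}
Every knot satisfies $\sum_j j\,e_j(K)=\tau(K)$. Every finitely supported sequence of even integers $(e_j)_{j\ge1}$ with $\sum_j j\,e_j=0$ is realized by a ribbon knot. Thus a linear combination of the $e_j$ vanishes on slice knots only if it is a multiple of $\tau$.
\end{theorem}

A slice knot and its mirror image have the same concordance invariants and the same function $\Ut$. Parity separates them, and gives the following.

\begin{corollary}\label{cor:mirror}
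Let $K=K(k,p)$.
\begin{enumerate}
\item Every concordance from $K$ to $-K$ has at least $kp$ local maxima and at least $kp$ local minima.
\item The Gordian distance from $K$ to $-K$ is at least $p-1$.
\item The Gordian distance from $K$ to any amphichiral knot, such as $J\cs -J$, is at least $(p-1)/2$.
\end{enumerate}
\end{corollary}

The knots are explicit. Let $T$ be the right handed trefoil, and let $J_k$ be the knot obtained from one component of the two-bridge link $b(4k^2+4k,-2k-1)$ by $-1$ surgery on the other. With subscripts denoting cables,
\begin{equation}\label{eq:K}
K(k,p)=(T\cs J_k\cs -J_k)_{p,1}\ \cs\ -(T_{p,1}).
\end{equation}
The knot $J_k\cs -J_k$ has longest bars of both parities. Adding the trefoil does not change their lengths, but it changes how the odd ones are attached to the rest of the complex. Cabling converts this change into a difference of lengths.

\begin{example}
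The knot $K(3,2)$ has even torsion order $6$ and odd torsion order $5$. For $K(3,p)$ the orders are $3p$ and $2p+1$. We do not determine all pairs of orders that occur for slice knots. In particular, we do not know whether their ratio is unbounded.
\end{example}

The cabling step uses the theorem of Hanselman-Watson~\cite{HW}. That the lengths in a cable depend on how an arc turns at its ends is their observation; it underlies their formulas for the invariants $\varphi_j$ of Dai-Hom-Stoffregen-Truong~\cite{DHST}. Torsion orders of cables and other satellites, without regard to parity, are studied in~\cite{HKP,HLP,CZZ2}. The first statement of Theorem~\ref{thm:count} is the analogue for the whole complex of the formula $\tau=\sum j\varphi_j$ of~\cite{DHST}.

\section{A brief review of torsion and parity}\label{sec:review}

Let $\F$ be the field with two elements, $R=\F[u,v]$, and $\m=(u,v)$. We write $C(K)$ for the knot Floer complex of $K$. It is a finitely generated free complex over $R$ with gradings $(\gr_w,\gr_z)$, in which $u$, $v$, and $\partial$ have degrees $(-2,0)$, $(0,-2)$, and $(-1,-1)$. The Alexander grading is $A=(\gr_w-\gr_z)/2$. The \emph{parity} of a homogeneous element is $\gr_w$ modulo $2$. When we name a summand, we suppress grading shifts that preserve parity.

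A complex $C$ is \emph{reduced} if $\partial C\subset\m C$. Each homotopy type has a reduced representative, unique up to isomorphism. We have $C(K\cs J)\simeq C(K)\otimes C(J)$ and $C(-K)\simeq C(K)^*$, where $-K$ is the reversed mirror image.

The module $\HFK^-(K)=H(C(K)/u)$ is the direct sum of an even copy of $\F[v]$ and modules $\F[v]/(v^n)$ with homogeneous generators. Each of the latter is a \emph{bar} of \emph{length} $n$, with the parity of its generator. Then $\Oe(K)$ and $\Oo(K)$ are the greatest lengths of even and odd bars, taken to be $0$ if there are none, and $\Ord_v(K)$ is their maximum.

\begin{lemma}\label{lem:sum}
The bars of $-K$ are those of $K$ with parities reversed. The bars of $K\cs J$ consist of the bars of $K$, the bars of $J$, and, for each pair formed by a bar of $K$ of length $n$ and a bar of $J$ of length $n'$, one even and one odd bar of length $\min\{n,n'\}$.
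\end{lemma}

\begin{proof}
The dual of a complex $\partial X=v^nY$ is $\partial Y^*=v^nX^*$, and $X$ and $Y$ have opposite parities. The second statement is the K\"unneth formula over $\F[v]$.
\end{proof}

For $t\in[0,2]$, substitute $u=x^{2-t}$ and $v=x^t$ in $C(K)$. This gives a complex $C_t(K)$ over the ring of polynomials in $x$ with nonnegative real exponents. It is graded by $\gr_t=\gr_w-tA$, with $x$ of degree $-1$, and by parity, with $x$ even. After a homogeneous change of basis it splits into one even generator, whose degree is $\Upsilon_K(t)$ by~\cite{OSS}, and complexes
\[
\partial X=x^\lambda Y,\qquad \lambda=\gr_t(Y)-\gr_t(X)+1\ge0 .
\]
We call such a summand a \emph{$t$--bar} of length $\lambda$, with the parity of $Y$. These are the summands $D_\alpha$ of~\cite{AL}, with $\lambda=2\alpha$. So $\Ue_K(t)$ and $\Uo_K(t)$ are the greatest lengths of even and odd $t$--bars.

The next lemma is the form of~\cite[Theorem 2]{AL} that keeps track of parity.

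\begin{lemma}\label{lem:small}
If $0<t<2/(\Ord_v(K)+1)$, the $t$--bars of a reduced complex for $K$ are the bars of $K$, with the same parities and with lengths multiplied by $t$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis in which $C(K)/u$ splits into one generator and pairs $\partial X_i=v^{n_i}Y_i$. In $C_t(K)$, consider the two matrices of $\partial$, from odd to even generators and from even to odd generators. They have entries $x^{tn_i}$ in distinct rows and columns, and all their other entries are divisible by $x^{2-t}$. Since $tn_i<2-t$, we can use the $x^{tn_i}$ as successive pivots; the other entries remain divisible by $x^{2-t}$. This accounts for all but one generator, and so for all the $t$--bars.
\end{proof}

\section{Total torsion}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
For a homogeneous basis $B$ of $C_t(K)$, set
\[
\kappa(t)=\sum_{\substack{b\in B\\ b\text{ even}}}\gr_t(b)\ -\sum_{\substack{b\in B\\ b\text{ odd}}}\gr_t(b).
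\]
This does not depend on $B$. Using a basis of $C(K)$ gives $\kappa(t)=\kappa(0)-t\Delta_K'(1)$, where $\Delta_K$ is the symmetrized Alexander polynomial. Since $\Delta_K'(1)=0$, the function $\kappa$ is constant.

Now use a basis that splits $C_t(K)$. We find
\[
\kappa(t)=\Upsilon_K(t)+\sum_{\text{even $t$--bars}}(\lambda-1)-\sum_{\text{odd $t$--bars}}(\lambda-1),
\]
where bars of length zero are included. The numbers of even and odd $t$--bars are the ranks of the two matrices of $\partial$ at $x=1$. These matrices do not depend on $t$. Hence
\[
\Upsilon_K(t)+\sum_{\text{even $t$--bars}}\lambda-\sum_{\text{odd $t$--bars}}\lambda
\]
is constant. At $t=0$ we have $v=1$, so $C_0(K)$ is obtained from $\mathit{CF}^-(S^3)$ by extending scalars. All lengths are then zero and $\Upsilon_K(0)=0$. Thus the constant is zero.
\end{proof}

\section{The knots $J_k$}\label{sec:J}

Let $M_k$ be the minimal free resolution of $R/\m^k$. It has an even generator $e$, odd generators $f_0,\dots,f_k$, and even generators $g_1,\dots,g_k$, with
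\[
\partial f_i=u^iv^{k-i}e,\qquad \partial g_i=uf_{i-1}+vf_i .
\]
Since $v^k$ annihilates $R/\m^k$, multiplication by $v^k$ on $M_k$ is null-homotopic. The same then holds for $M_k^*$ and for the tensor product of either with any complex.

\begin{proposition}\label{prop:J}
For $k\ge1$, we have $C(J_k)\simeq R\oplus\bigoplus_{|s|<k}M_{k-|s|}$.
\end{proposition}

For instance, when $k=1$ the link is the Whitehead link and $J_1$ is the figure eight knot. The proof uses three known results.

First, Liu~\cite{Liu} showed that $L_k=b(4k^2+4k,-2k-1)$ is an L-space link. Its components $\mu$ and $P$ are unknotted and have linking number zero, and its Alexander polynomial is $\pm\sum a_{ij}t_1^{i+1/2}t_2^{j+1/2}$, where
\[
a_{ij}=(-1)^{i+j}\ \text{ if }\ |i+\tfrac12|+|j+\tfrac12|\le k,\qquad a_{ij}=0\ \text{ otherwise.}
\]

Second, the homology of the full link Floer complex of an L-space link in each Alexander bigrading $(s,r)$ is a copy of $\F[uv]$. Here $u$ and $v$ are the variables belonging to $P$. Write $-2H(s,r)$ for the grading $\gr_w$ of its generator. For unknotted components with linking number zero, the formula of Gorsky-N\'emethi~\cite{GN} reads
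\[
H(s,r)=h(s,r)+\max\{0,-s\}+\max\{0,-r\},\qquad h(s,r)=\Big|\sum_{i\ge s,\ j\ge r}a_{ij}\Big| .
\]

Third, we use the link surgery formula~\cite{MO} in the form that retains the knot Floer complex of an unsurgered component~\cite{Zem}; see also~\cite{CZZ1}. Let $C_s$ be the part of the link complex in $\mu$--Alexander grading $s$, viewed as a complex over $R$. Let $B_s\simeq R$ be a copy of $C(P)$. Then $C(J_k)$ is the mapping cone of
\[
\sigma+\sigma'\co\bigoplus_sC_s\to\bigoplus_sB_s,\qquad \sigma_s\co C_s\to B_s,\quad \sigma'_s\co C_s\to B_{s-1}.
\]
The map $\sigma_s$ forgets $\mu$. It preserves $\gr_w$ and the Alexander grading of $P$, and it is a quasi-isomorphism after inverting $uv$. The map $\sigma'_s$ is $\sigma_{-s}$ for the opposite orientation of $\mu$. The formula is stated with completions, which play no role once the cone is truncated and graded.

\begin{proof}[Proof of Proposition~\ref{prop:J}]
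For $s,r\ge0$ and $n=k-s-r>0$ we have $h(s,r)=|1-2+3-\cdots\pm n|=\lceil n/2\rceil$. The relations $a_{-1-i,j}=a_{i,-1-j}=-a_{ij}$ show that $h$ is even in each variable. Hence
\[
h(s,r)=\max\big\{0,\ \lceil (k-|s|-|r|)/2\rceil\big\},
\]
for either orientation of $\mu$.

The module $H(C_s)$ has no $uv$--torsion, so $\sigma_s$ is injective on homology. Its image in Alexander grading $r$ is spanned by the monomials $u^av^{a+r}$ with $a\ge H(s,r)$. For $s\ge0$ these are exactly the monomials of total degree at least $k-s$. So $\sigma_s$ identifies $H(C_s)$ with $\m^{k-|s|}$ when $s\ge0$, where $\m^n=R$ for $n\le0$. Likewise $\sigma'_s$ identifies $H(C_s)$ with $\m^{k-|s|}$ when $s<0$.

We may therefore truncate the cone to the $C_s$ with $|s|<k$ and the $B_s$ with $-k\le s<k$. Let $b_s$ generate $H(B_s)$. Every homomorphism $\m^n\to R$ is multiplication by an element of $R$. So for some $\alpha_s\in R$, the map $\sigma+\sigma'$ sends $y\in\m^{k-|s|}=H(C_s)$ to $yw_s$, where
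\[
w_s=b_s+\alpha_sb_{s-1}\quad(s\ge0),\qquad w_s=b_{s-1}+\alpha_sb_s\quad(s<0).
\]
The $w_s$ together with $b_{-1}$ form a basis of $\bigoplus H(B_s)$. Thus $\sigma+\sigma'$ is injective on homology, and
\[
H(C(J_k))\cong R\oplus\bigoplus_{|s|<k}R/\m^{k-|s|}.
\]
Each $H(C_s)$ lies in a single parity and maps nontrivially to both $H(B_s)$ and $H(B_{s-1})$. So all the $b_s$ have the same parity in the cone. That parity is even, because the nontorsion homology of a knot is even.

Finally, let $F_2\to F_1\to F_0$ be the minimal free resolution of this homology. Send a basis of $F_0$ to representing cycles in $C(J_k)$, and a basis of $F_1$ to chains bounding the relations. The boundary of each basis element of $F_2$ is then sent to an odd cycle, which bounds. So the map extends over $F_2$. It is a quasi-isomorphism of finitely generated graded free complexes, and hence a homotopy equivalence.
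\end{proof}

\begin{lemma}\label{lem:end}
There is a homotopy equivalence $M_k\otimes M_k^*\simeq M_k\oplus M_k^*\oplus N$, where multiplication by $v$ on $N$ is null-homotopic.
\end{lemma}

We prove this in the appendix. It is important that no shift of parity occurs in the first two summands.

\begin{corollary}\label{cor:JJ}
For $k\ge2$,
\[
C(J_k\cs -J_k)\simeq R\oplus M_k^{\oplus2}\oplus(M_k^*)^{\oplus2}\oplus Q,
\]
where $Q$ is reduced and multiplication by $v^{k-1}$ on $Q$ is null-homotopic.
\end{corollary}

\begin{proof}
Tensor the decomposition of Proposition~\ref{prop:J} with its dual and apply Lemma~\ref{lem:end}. The complex $Q$ collects $N$ and all terms having a factor $M_j$ or $M_j^*$ with $j<k$.
\end{proof}

\section{Cables}\label{sec:cables}

\subsection{Immersed curves}
We recall the description of $C(K)/(uv)$ by curves~\cite{HRW,KWZ}; a summary is in~\cite[Theorem 2.5]{CZZ2}. Consider a cylinder with pegs at the half-integer heights on a vertical line. To $K$ is associated a collection of oriented immersed curves with local systems in the complement of the pegs. One curve wraps around the cylinder. The others, which we call \emph{closed}, lie near the line of pegs.

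Pull the curves tight. Then a reduced model of $C(K)/(uv)$ is the direct sum of the complexes read from the curves by the following rules.
\begin{itemize}
\item The generators are the crossings of the line. The height of a crossing is its Alexander grading, and its direction gives its parity.
\item A \emph{right arc}, passing to the right of $\ell$ pegs, is an arrow with coefficient $v^\ell$ from its upper end to its lower end.
\item A \emph{left arc}, passing to the left of $\ell$ pegs, is an arrow with coefficient $u^\ell$ from its lower end to its upper end.
\end{itemize}
Everything is counted with the rank of the local system as multiplicity. In particular, the bars of $K$ are the right arcs, and the parity of a bar records whether the arc is oriented up or down.

Suppose $D$ is a reduced summand of $C(K)$ with $H(D/u)$ torsion. By uniqueness of the decomposition into indecomposables, $D/(uv)$ is given by closed curves. We refer to their right arcs as the right arcs of $D$.

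\subsection{Adjusted length}
Each generator $y$ on a closed curve is an end of exactly one left arc. Set $\epsilon(y)=1$ if $y$ is the source of the corresponding arrow, and $\epsilon(y)=0$ if it is the target.

\begin{definition}
A right arc of a closed curve with length $\ell$, upper end $X$, and lower end $Y$ has \emph{adjusted length} $\ell^\natural=\ell+\epsilon(X)-\epsilon(Y)$.
\end{definition}

Adjusted lengths can be computed without finding the curves. For $D$ as above, let $Z\subset D/\m D$ be the image of the cycles of $D/v$. Define
\[
D^\natural=\{\,y\in D/u\ :\ \text{the image of $y$ in $D/\m D$ lies in $Z$}\,\}.
\]
This contains $v\cdot(D/u)$. Since $D$ is reduced, $D^\natural$ is a subcomplex of $D/u$.

\begin{lemma}\label{lem:natural}
The module $H(D^\natural)$ is the direct sum of the modules $\F[v]/(v^{\ell^\natural})$, one for each right arc of $D$. If multiplication by $v^n$ on $D$ is null-homotopic, with $n\ge1$, then every right arc of $D$ has $\ell\le n$ and $\ell^\natural\le n$.
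\end{lemma}

\begin{proof}
In the basis given by the curves, $Z$ is spanned by the generators with $\epsilon=0$. So $D^\natural$ has basis $\{v^{\epsilon(y)}y\}$, and an arrow $\partial X=v^\ell Y$ becomes $\partial(v^{\epsilon(X)}X)=v^{\ell^\natural}\cdot v^{\epsilon(Y)}Y$.

Suppose $v^n\cdot\id=\partial\eta+\eta\partial$. Modulo $v$, the map $\eta$ commutes with $\partial$, so it preserves $Z$. Hence $\eta$ preserves $D^\natural$, and $v^n$ annihilates both $H(D/u)$ and $H(D^\natural)$.
\end{proof}

\subsection{The bars of a cable}
According to~\cite[Theorem 1]{HW}, the curves of the cable $K_{p,1}$ are obtained as follows. Cut the cylinder open and draw $p$ copies of the curves and pegs side by side. Stretch each copy vertically by a factor of $p$, and place each one unit lower than the one before. Join the loose ends of the wrapping curve. Then slide all pegs horizontally onto a single vertical line, carrying the oriented curves along. In particular, each closed curve gives $p$ closed curves.

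\begin{proposition}\label{prop:cable}
Let $\gamma$ be a closed curve of $K$. The bars of $K_{p,1}$ arising from $\gamma$ consist of
\begin{enumerate}
\item one bar of length $\ell+(p-1)\ell^\natural$ for each right arc of $\gamma$, with the parity of that arc, and
\item bars of length at most $p-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Record $\gamma$ by the cyclic list of the pegs that it passes, each marked $\mathsf R$ or $\mathsf L$ according to the side on which it passes. Between consecutive passes, the curve either turns back around the same peg, changing sides, or travels through the gap to an adjacent peg. The right arcs are the maximal runs of $\mathsf R$'s.

Consider one copy of $\gamma$. After the pegs are slid, each of its gaps contains $p-1$ new pegs, one from each of the other columns. Whenever the curve travels through a gap, it passes all of these. It passes to the right of those that came from its left, and to the left of those that came from its right. No new turns are created, so this list describes the new curve in tight position.

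If the copy is not in the rightmost column, then among any $p$ consecutive pegs there is one that it can pass only on the left. So its right arcs have length at most $p-1$.

In the rightmost copy, every new pass is an $\mathsf R$. A gap traveled between two $\mathsf L$'s produces a run of length $p-1$. Every other run extends a right arc of $\gamma$, say of length $\ell$ with upper end $X$ and lower end $Y$. That arc travels through $\ell-1$ gaps between its own pegs. The curve travels through the gap at $X$ exactly when the left arc at $X$ leads upward, that is, when $\epsilon(X)=1$. It travels through the gap at $Y$ exactly when $\epsilon(Y)=0$. The new run therefore has length
\[
\ell+(p-1)\big(\ell-1+\epsilon(X)+1-\epsilon(Y)\big)=\ell+(p-1)\ell^\natural .
\]
Its orientation is that of the original arc.
\end{proof}

\section{Adding a trefoil}

The complex $S=C(T)$ has even generators $a,b$ and an odd generator $c$, with $\partial c=ua+vb$. The long right arcs of $M_k$ and $M_k^*$ both have adjusted length $k$. The next result shows that tensoring with $S$ breaks this symmetry.

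\begin{proposition}\label{prop:trefoil}
Let $k\ge3$.
\begin{enumerate}
\item The complex $S\otimes M_k$ has one even right arc with $\ell=k$ and $\ell^\natural=k$.
\item The complex $S\otimes M_k^*$ has one odd right arc with $\ell=k$ and $\ell^\natural=k-1$.
\end{enumerate}
All other right arcs of these complexes have $\ell=1$ and $\ell^\natural\le2$.
\end{proposition}

\begin{proof}
Both complexes are reduced summands of $C(T\cs J_k\cs -J_k)$, so Section~\ref{sec:cables} applies. We omit tensor signs in naming generators.

Modulo $u$, the complex $S$ splits into $a$ and the pair $\partial c=vb$. Likewise $M_k$ splits into the pair $\partial f_0=v^ke$ and the pairs $\partial g_i=vf_i$. So $(S\otimes M_k)/u$ is the direct sum of the pair $\partial(af_0)=v^k\,ae$ and a subcomplex, spanned by the other generators, whose homology is annihilated by $v$. The same holds for $(S\otimes M_k^*)/u$, with the pair $\partial(ae^*)=v^k\,af_0^*$. This gives the stated lengths and parities. Since $|\ell^\natural-\ell|\le1$, it remains only to find $\ell^\natural$ for the two long arcs.

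(1) Let $D=S\otimes M_k$. The element $ae$ is a cycle of $D$, so it lies in $D^\natural$. Its order in $H(D^\natural)$ is at least its order in $H(D/u)$, which is $k$. Since $k>2$, the long arc must have $\ell^\natural\ge k$. Lemma~\ref{lem:natural} gives $\ell^\natural\le k$.

(2) Let $D=S\otimes M_k^*$. The long arc has $\ell^\natural\ge k-1$, so it suffices to show that $v^{k-1}$ annihilates $H(D^\natural)$. With the convention $g_0^*=g_{k+1}^*=0$, the differential of $M_k^*$ is
\[
\partial e^*=\sum_{i=0}^k u^iv^{k-i}f_i^*,\qquad \partial f_i^*=ug_{i+1}^*+vg_i^* .
\]
The element $ae^*+u^{k-1}cf_k^*$ is a cycle modulo $v$. Hence $ae^*\in D^\natural$.

Let $y$ be a cycle in $D^\natural$, and write $[\,\cdot\,]$ for the coefficients of its image in $D/\m D$. That image also lifts to a cycle of $D/v$. As $D$ is reduced, the vanishing of the terms $u\,ag_1^*$ and $u\,bg_2^*$ in the boundary of this lift gives
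\[
[af_0^*]+[cg_1^*]=0,\qquad [bf_1^*]=0 .
\]
The vanishing of the term $v\,bg_1^*$ in $\partial y$ gives
\[
[cg_1^*]+[bf_1^*]=0 .
\]
Thus $[af_0^*]=0$. We can therefore write $y=vq\cdot af_0^*+y'$, where $q\in\F[v]$ and $y'$ is a cycle in the complementary subcomplex. Choose $z\in D/u$ with $\partial z=vy'$. Then
\[
v^{k-1}y=\partial\big(q\cdot ae^*+v^{k-2}z\big).
\]
Both $ae^*$ and $v^{k-2}z$ lie in $D^\natural$, the latter because $k\ge3$.
\end{proof}

\section{The ribbon knots $K(k,p)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K'=T\cs J_k\cs -J_k$, so that the knot in~\eqref{eq:K} is $K=K'_{p,1}\cs -(T_{p,1})$.

Since $J_k\cs -J_k$ is ribbon, there is a concordance from $T$ to $K'$ with no local maxima. Its cable is a concordance from $T_{p,1}$ to $K'_{p,1}$ with no local maxima. This gives such a concordance from the ribbon knot $T_{p,1}\cs -(T_{p,1})$ to $K$. So $K$ is ribbon.

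By Zeeman's theorem~\cite{Zee}, every knot $J\cs -J$ is a cross-section of an unknotted $2$--sphere. Hence $K'$ is a cross-section of a concordance isotopic to the product concordance of $T$. After cabling and summing, $K$ is a cross-section of a concordance isotopic to the product concordance of the doubly slice knot $T_{p,1}\cs -(T_{p,1})$. So $K$ is doubly slice.

By Corollary~\ref{cor:JJ},
\[
C(K')\simeq S\oplus(S\otimes M_k)^{\oplus2}\oplus(S\otimes M_k^*)^{\oplus2}\oplus(S\otimes Q).
\]
The summand $S$ gives the wrapping curve, which is that of $T$. The other summands give closed curves. By Lemma~\ref{lem:natural} and Propositions~\ref{prop:cable} and~\ref{prop:trefoil}, the bars of $K'_{p,1}$ are as follows.
\begin{itemize}
\item The long arcs of the two copies of $S\otimes M_k$ give even bars of length $k+(p-1)k=kp$.
\item The long arcs of the two copies of $S\otimes M_k^*$ give odd bars of length $k+(p-1)(k-1)=(k-1)p+1$.
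\item The short arcs of these summands give bars of length at most $2p-1$.
\item The arcs of $S\otimes Q$ have $\ell,\ell^\natural\le k-1$, and give bars of length at most $(k-1)p$.
\item The remaining bars from closed curves have length at most $p-1$.
\item The wrapping curve gives the bars of $T_{p,1}$. This knot has bridge index at most $2p$, and the torsion order is less than the bridge index~\cite{JMZ}. So these bars have length at most $2p-1$.
\end{itemize}
By Lemma~\ref{lem:sum}, summing with $-(T_{p,1})$ keeps all these bars and adds only bars of length at most $2p-1$. Since $k\ge3$, we have $2p-1<(k-1)p+1$. Therefore $\Oe(K)=kp$ and $\Oo(K)=(k-1)p+1$. The statement about the Upsilon torsion functions follows from Lemma~\ref{lem:small}.
\end{proof}

\smallskip
\noindent{\bf Comment.} By Lemma~\ref{lem:sum}, for a fixed knot $J$ and large $p$ the knot $J\cs K(k,p)$ has the same even and odd orders as $K(k,p)$. So $\Oe-\Oo$ is unbounded on every concordance class.

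\section{Counting bars}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For small $t$ we have $\Upsilon_K(t)=-t\,\tau(K)$ by~\cite{OSS}. The first statement then follows from Theorem~\ref{thm:total} and Lemma~\ref{lem:small}.

Write $e(K)=\sum_je_j(K)[j]$, a formal sum. By Lemma~\ref{lem:sum}, $e$ is additive under connected sum and changes sign under mirroring. So it suffices to realize $\pm2([j]-j[1])$ by a ribbon knot for each $j\ge2$.

The stevedore knot is ribbon and alternating, with Alexander polynomial $-2t+5-2t^{-1}$. By~\cite{Pet}, its complex is $R\oplus M_1\oplus M_1$. The curve of $M_1$ is a figure eight around two adjacent pegs. It consists of two oppositely oriented strands whose lists of passes, read downward, are $\mathsf{RL}$ and $\mathsf{LR}$.

Let $p=j+1$ and take the $(p,1)$--cable, which is again ribbon. Its wrapping curve contributes no bars. In the copy of the figure eight with $m$ columns to its left and $n=p-1-m$ to its right, the two strands become
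\[
\mathsf R\,\mathsf L^n\,\mathsf R^m\,\mathsf L\qquad\text{and}\qquad \mathsf L\,\mathsf L^n\,\mathsf R^m\,\mathsf R .
\]
If $m=0$ or $n=0$, their contributions to $e$ cancel. Otherwise they contribute $\pm([m+1]-[m]-[1])$, with a sign that does not depend on the copy. Summing over $1\le m\le j-1$ and over both figure eights gives $\pm2([j]-j[1])$.
\end{proof}

These cables have longest bars of length $p$ in both parities, coming from the copy with $n=0$. They show that the even and odd torsion modules of a slice knot can differ, but they do not separate the torsion orders.

\section{Bordism maps}

Let $\Ord^*$ denote either $\Oe$ or $\Oo$. The bounds of~\cite{JMZ} and~\cite{AE} hold for each parity separately.

\begin{proposition}\label{prop:bord}
If there is a connected genus $g$ cobordism from $K$ to $J$ with $M$ local maxima, then
\[
\Ord^*(K)\le\max\{M,\Ord^*(J)\}+2g .
\]
If $K$ and $J$ differ by a crossing change, then $|\Ord^*(K)-\Ord^*(J)|\le1$.
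\end{proposition}

\begin{proof}
By~\cite{JMZ}, the cobordism and its reverse induce homogeneous $\F[v]$--module maps $F\co\HFK^-(K)\to\HFK^-(J)$ and $G\co\HFK^-(J)\to\HFK^-(K)$ with $v^MGF=v^{M+2g}\cdot\id$. The map $F$ takes nontorsion elements to nontorsion elements. Homogeneous nontorsion elements are even, so $F$ preserves parity. Let $y$ be torsion of the given parity, and let $n=\max\{M,\Ord^*(J)\}$. Then $v^{n+2g}y=G(v^nF(y))=0$.

For a crossing change there are homogeneous maps $F$ and $G$ with both compositions equal to multiplication by $v$; see~\cite{AE}. The same argument applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mirror}]
We have $\Oe(K)=\Oo(-K)=kp$ and $\Oo(K)=\Oe(-K)=kp-(p-1)$. The even case of Proposition~\ref{prop:bord} shows that a concordance from $K$ to $-K$ has at least $kp$ local maxima. The odd case, applied to the concordance turned upside down, gives the same bound for local minima. The second statement follows from the crossing change bound. For the third, an amphichiral knot has $\Oe=\Oo$, and a crossing change alters $\Oe-\Oo$ by at most $2$.
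\end{proof}

\smallskip
\noindent{\bf Question.} Is $\Oe(K)/\Oo(K)$ bounded on nontrivial slice knots? The ratios in Theorem~\ref{thm:main} approach $3/2$. By Proposition~\ref{prop:J}, the knot $J_k$ has ratio $k$, and its complex is locally equivalent to that of the unknot. So any bound would have to use more about slice knots than local equivalence.

\appendix

\section{Splitting $M_k\otimes M_k^*$}

\begin{proof}[Proof of Lemma~\ref{lem:end}]
Write $M=M_k$. We use the homological grading of the resolution, which reduces modulo $2$ to the parity. Let $\Theta=(R^k\to R^{k+1})$, in degrees $1$ and $0$, be the minimal resolution of $\m^k$. Then $M$ is the mapping cone of the map $\iota\co\Theta\to R$ induced by inclusion.

The dual $M^*$ resolves the module $E=\operatorname{Ext}^2_R(R/\m^k,R)$, placed in degree $-2$, and $\m^kE=0$. The composition
\[
M^*=R\otimes M^*\longrightarrow M\otimes M^*\longrightarrow (R/\m^k)\otimes E=E
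\]
of the inclusion with the product of the augmentations is the augmentation of $M^*$. Lifting the second map to the resolution $M^*$, we see that the inclusion has a left homotopy inverse. Hence
\[
M\otimes M^*\simeq M^*\oplus\big((M/R)\otimes M^*\big).
\]
The second summand is the mapping cone of $\id\otimes\iota^*\co\Theta\to\Theta\otimes\Theta^*$.

The unit $R\to\Theta\otimes\Theta^*$ followed by the trace is multiplication by $2k+1$, which is the identity over $\F$. So $\Theta\otimes\Theta^*=R\oplus N$, where $N$ is the kernel of the trace. The homology of $\Theta\otimes\Theta^*$ is $\operatorname{Hom}(\m^k,\m^k)=R$ in degree $0$ and $E'=\operatorname{Ext}^1_R(\m^k,\m^k)$ in degree $-1$. Thus $N$ resolves $E'$, placed in degree $-1$.

The component of $\id\otimes\iota^*$ in $R$ is $\iota$. Its component in $N$ is null-homotopic, since the composition with the augmentation $N\to E'$ vanishes for degree reasons. The mapping cone is therefore homotopy equivalent to $M\oplus N$.

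It remains to show that $\m E'=0$. The module $E'$ is the cokernel of
\[
\operatorname{Hom}(\Theta_0,\m^k)=(\m^k)^{\oplus(k+1)}\longrightarrow(\m^k)^{\oplus k}=\operatorname{Hom}(\Theta_1,\m^k),
\]
a map with linear entries. It sends the tuples of forms of degree $k$, a space of dimension $(k+1)^2$, to the tuples of forms of degree $k+1$, a space of dimension $k(k+2)=(k+1)^2-1$. The kernel in this degree is spanned by the identity of $\m^k$. So the map is onto in this degree, and $\m E'=0$. Multiplication by $v$ on the resolution $N$ is therefore null-homotopic.
\end{proof}

\end{document}
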